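\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open problem}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Koornwinder polynomials and the open exclusion process]
{Rectangular Koornwinder polynomials and the current of the open exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the duality between rectangular Koornwinder polynomials and Koornwinder
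integrals to compute the cumulant generating function of the current in the
asymmetric simple exclusion process with open boundaries. In the maximal
current phase, for every system size and every positive value of the counting
parameter, this function is expressed through the unique solution of a
nonlinear integral equation. In the same range we prove the conjecture of Finn
and Vanicat that it is the second derivative of a limit of Koornwinder
polynomials. Applications include a proof of the cumulant series of Gorissen et
al., two scaling laws for large systems and, for arbitrary boundary rates, the
limit that governs currents above the hydrodynamic maximum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Current fluctuations}
In 1993 Derrida, Evans, Hakim and Pasquier \cite{DEHP} gave a matrix product
description of the stationary state of the asymmetric simple exclusion process
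with open boundaries. In this process each of the sites $1,\dots,N$ holds at
most one particle. A particle jumps to a vacant neighbouring site at rate $1$
to the right and at rate $q\in[0,1)$ to the left. Particles enter and leave
site $1$ at rates $\alpha>0$ and $\gamma\ge0$, and they leave and enter site
$N$ at rates $\beta>0$ and $\delta\ge0$. These rates can be written uniquely as
\[
\alpha=\frac{1-q}{(1+a)(1+c)},\quad \gamma=-ac\,\alpha,\quad
\beta=\frac{1-q}{(1+b)(1+d)},\quad \delta=-bd\,\beta,
\]
with $a,b\ge0$ and $-1<c,d\le0$. The \emph{maximal current phase} is the region
$a,b<1$ or, equivalently, $\min\{\alpha-\gamma,\beta-\delta\}>(1-q)/2$. If
$J_T$ is the net number of particles that have entered at site $1$ by time $T$,
then the large deviations of the current $J_T/T$ are governed by
\[
E(\mu)=E_N(\mu):=\lim_{T\to\infty}\frac1T\log\mathbb{E}\,\e^{\mu J_T}.
\]

A decade later Uchiyama, Sasamoto and Wadati \cite{USW} expressed the mean
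current in terms of the Askey--Wilson weight. Let
$(z;q)_\infty:=\prod_{k\ge0}(1-zq^k)$, with several arguments denoting a
product, and for $0\le\theta\le\pi$ set
\[
w(\theta):=\bigg|\frac{(\e^{2\ii\theta};q)_\infty}
{(a\e^{\ii\theta},b\e^{\ii\theta},c\e^{\ii\theta},d\e^{\ii\theta};q)_\infty}\bigg|^2,
\qquad F(\theta):=(2+2\cos\theta)^N w(\theta).
\]
With $\av{f}:=\frac1{2\pi}\int_0^\pi f(\theta)\dd\theta$, their result in the
maximal current phase reads
\[
E'(0)=\frac{1-q}{\av{F}}\Av{\frac{F}{2+2\cos\theta}}.
\]
The higher cumulants involve the linear operator
\begin{equation}\label{Eq_X}
(Xf)(\theta):=4\sum_{r\ge1}\frac{q^r}{1-q^r}\,\av{f\cos r\theta}\cos r\theta.
\end{equation}
Following Bethe Ansatz results on a ring \cite{DL,Prolhac}, Lazarescu and
Mallick \cite{LM} (for $q=0$) and Gorissen, Lazarescu, Mallick and Vanderzande
\cite{GLMV} predicted that all cumulants are found by solving
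\begin{equation}\label{Eq_NLIE}
W=\log\big(1+BF\e^{-XW}\big),\qquad \av{W}=\mu
\end{equation}
as a power series in $B$, substituting this in \eqref{Eq_main} below, and
eliminating $B$. (Our $W$ and $B$ are normalised differently from theirs.)
Lazarescu and Pasquier \cite{LP} subsequently derived this series from a
$Q$-operator by the functional Bethe Ansatz, and Lazarescu \cite{Lazarescu}
used it to predict the behaviour of large systems.

The series is an expansion at $\mu=0$, whereas large deviations depend on
$E(\mu)$ far from this point. There we know of no proof that \eqref{Eq_NLIE}
has a solution, that the solution is unique, or that it computes $E(\mu)$. Our
main result establishes all three for $\mu>0$.

\begin{theorem}\label{Thm_main}
Let $N\ge1$, $0\le q<1$, $a,b<1$ and $\mu>0$. There is exactly one pair
$(W,B)$, with $W$ a continuous real function on $[0,\pi]$ and $B>0$, that
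satisfies \eqref{Eq_NLIE}. For this pair,
\begin{equation}\label{Eq_main}
E(\mu)=(1-q)\Av{\frac{W}{2+2\cos\theta}}.
\end{equation}
\end{theorem}

An entirely different description of $E(\mu)$ was proposed by Finn and Vanicat
\cite{FV}. For $x=(x_1,\dots,x_N)$ and $m$ a positive integer, let
\begin{equation}\label{Eq_Z}
Z_m(x):=K_{m^N}\big(x;s,q;-s^{1/2}a,-s^{1/2}c,-b,-d\big),\qquad s:=\e^{-\mu/m},
\end{equation}
be the Koornwinder polynomial indexed by the rectangle $m^N=(m,\dots,m)$. They
showed that such a polynomial is the sum of the components of a deformed ground
state of the process. They then conjectured that $E(\mu)$ is recovered from it
as $m$ tends to infinity. In our normalisation, the conjectured relation is the
formula of the next theorem.

\begin{theorem}\label{Thm_FV}
Under the assumptions of Theorem~\ref{Thm_main}, the limit
\[
\Phi(x):=\lim_{m\to\infty}\frac{\mu}{m}\log Z_m(x)
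\]
exists and is real analytic for $x\in(0,\infty)^N$, and
\[
E(\mu)=\frac{1-q}{2}\,\frac{\partial^2\Phi}{\partial x_1^2}(1,\dots,1).
\]
\end{theorem}

We do not prove everything that is conjectured in \cite{FV}. Finn and Vanicat
do not restrict to $\mu>0$ or to the maximal current phase. They also predict
the convergence of the ground state itself, which we obtain only at generic
points, see Proposition~\ref{Prop_vector}.

Both theorems rest on the idea by which Rains and Warnaar \cite{RW} proved their
bounded Littlewood identities. Taking the coefficient of $K_0$ in Mimachi's
Cauchy identity \cite{Mimachi} turns a question about a Koornwinder polynomial
of rectangular shape into one about a Koornwinder integral. The width $m$ of the
rectangle becomes the number of integration variables, and the two main
parameters change places. Rains and Warnaar evaluate such integrals in closed
form, as functions of $s^m$. We instead fix $s^m=\e^{-\mu}$ and let $m$ grow.
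The integral then describes a gas of $m$ particles with a positive weight, and
$W$ is its limiting density. At a formal level, the passage from integrals of
this kind to equations such as \eqref{Eq_NLIE} is familiar from the work of
Nekrasov and Shatashvili \cite{NS}.

Because Theorem~\ref{Thm_main} holds for all $\mu>0$, we may let $\mu$ grow with
$N$. The scale $\mu\asymp N$ corresponds to currents that exceed the
hydrodynamic maximum $(1-q)/4$, and on this scale we can treat every phase.
Write $y_+:=\max\{y,0\}$.

\begin{theorem}\label{Thm_high}
Let $0\le q<1$ and $\nu>0$. There is exactly one pair $(\varpi,\kappa)$, with
$\varpi$ a continuous function on $[0,\pi]$ and $\kappa\in\mathbb{R}$, such that
\begin{equation}\label{Eq_obstacle}
\varpi=\big(\kappa+\log(2+2\cos\theta)-X\varpi\big)_+,\qquad \av{\varpi}=\nu.
\end{equation}
For all boundary rates $\alpha,\beta>0$ and $\gamma,\delta\ge0$,
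\[
\lim_{N\to\infty}\frac{E_N(N\nu)}{N}=(1-q)\Av{\frac{\varpi}{2+2\cos\theta}}.
\]
\end{theorem}

For $q=0$ the operator $X$ vanishes. The limit is then
$(\tan(\theta_0/2)-\theta_0/2)/2\pi$, where $\theta_0\in(0,\pi)$ is fixed by
$2\pi\nu=\int_0^{\theta_0}\theta\tan(\theta/2)\dd\theta$.

\subsection{Outline}
Section~\ref{Sec_K} collects the Koornwinder theory we need and relates $Z_m$ to
the generator of the process. In Section~\ref{Sec_int} we solve the integral
equation and find the limit of the Koornwinder integral. These two strands are
combined in Section~\ref{Sec_proofs}, which proves Theorems~\ref{Thm_main} and
\ref{Thm_FV}. Section~\ref{Sec_apps} contains applications to cumulants and to
large systems, including the proof of Theorem~\ref{Thm_high}. The cases we have
not settled are listed in Section~\ref{Sec_open}.

\section{Koornwinder theory and the exclusion process}\label{Sec_K}

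\subsection{The generator}
Column vectors $\psi=(\psi_\eta)$ indexed by configurations $\eta\in\{0,1\}^N$
form the space $(\mathbb{C}^2)^{\otimes N}$. We write $\one$ for the row vector
all of whose entries are $1$. In the ordered basis (vacant, occupied), let
\[
M_0:=\begin{pmatrix}-1&-ac\,\e^{-\mu}\\ \e^{\mu}&ac\end{pmatrix}
\quad\text{and}\quad
M_N:=\begin{pmatrix}bd&1\\-bd&-1\end{pmatrix}
\]
act on the first and the last tensor factor respectively. For $0<i<N$, let $M_i$
act on the factors $i$ and $i+1$ by
\[
(M_i\psi)_{10}=-(M_i\psi)_{01}=q\psi_{01}-\psi_{10},\qquad
(M_i\psi)_{00}=(M_i\psi)_{11}=0.
\]
The tilted generator is
\[
M=M(\mu):=\alpha M_0+M_1+\dots+M_{N-1}+\beta M_N,
\]
and $\mathbb{E}\,\e^{\mu J_T}=\one\,\e^{TM}\psi$ for initial law $\psi$. The
matrix $M$ is irreducible and its off-diagonal entries are nonnegative. By the
Perron--Frobenius theorem, $E(\mu)$ is its eigenvalue of largest real part, and
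this eigenvalue is simple. In particular, $E$ is real analytic on $\mathbb{R}$,
and $E(0)=0$.

\subsection{Koornwinder polynomials}
Let $0\le q_1,q_2<1$ and $\mathbf{t}=(t_0,\dots,t_3)\in(-1,1)^4$. With $\pm$
denoting the product over all choices of sign, the Koornwinder density is
\[
\prod_{j}\frac{(y_j^{\pm2};q_1)_\infty}{\prod_{r=0}^3(t_ry_j^{\pm};q_1)_\infty}
\prod_{j<k}\frac{(y_j^{\pm}y_k^{\pm};q_1)_\infty}{(q_2y_j^{\pm}y_k^{\pm};q_1)_\infty}.
\]
The Koornwinder polynomials $K_\lambda(y;q_1,q_2;\mathbf{t})$ \cite{Koornwinder}
are Laurent polynomials, invariant under permutation and inversion of the
variables. They are orthogonal on the unit torus for this density, and
$K_\lambda$ is the orbit sum of $y^\lambda$ plus orbit sums that are lower in the
dominance order. In particular $K_0=1$. For $x=(x_1,\dots,x_N)$ and
$y=(y_1,\dots,y_m)$, Mimachi's identity \cite[Theorem 2.1]{Mimachi} states that
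\begin{multline}\label{Eq_Cauchy}
\sum_{\lambda\subset m^N}(-1)^{|\lambda|}K_{m^N-\lambda}(x;q_1,q_2;\mathbf{t})
K_{\lambda'}(y;q_2,q_1;\mathbf{t})\\
=\prod_{i=1}^N\prod_{j=1}^m\big(x_i+x_i^{-1}-y_j-y_j^{-1}\big),
\end{multline}
where $m^N-\lambda$ is the complement of $\lambda$ in the rectangle and
$\lambda'$ is its conjugate.

From now on $s=\e^{-\mu/m}$ with $\mu>0$, and until Section~\ref{Sec_apps} we
assume that $a,b<1$. Let $w_s$ be the weight $w$ with $(a,c)$ replaced by
$(s^{1/2}a,s^{1/2}c)$. For $y_j=\e^{\ii\theta_j}$ and $\phi$ a function on
$[0,\pi]$, define
\[
\Delta_m:=\prod_{j=1}^m w_s(\theta_j)
\prod_{j<k}\frac{(y_j^{\pm}y_k^{\pm};q)_\infty}{(sy_j^{\pm}y_k^{\pm};q)_\infty},
\qquad
I_m(\phi):=\int_{[0,\pi]^m}\Delta_m\prod_{j=1}^m\phi(\theta_j)\dd\theta_j.
\]
We now take $(q_1,q_2)=(s,q)$ in \eqref{Eq_Cauchy} and integrate against the
density of the polynomials in $y$. Only the term $\lambda=0$ survives. After
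replacing $y$ by $-y$, this gives the integral representation
\begin{equation}\label{Eq_intrep}
Z_m(x)=\frac{I_m(P_x)}{I_m(1)},\qquad
P_x(\theta):=\prod_{i=1}^N\big(x_i+x_i^{-1}+2\cos\theta\big).
\end{equation}
For $x\in(0,\infty)^N$ the integrand is nonnegative and $Z_m(x)>0$.

\subsection{Exchange relations}
Let $\tau_0$ be the substitution $x_1\mapsto s/x_1$, let $\tau_i$ for $0<i<N$
interchange $x_i$ and $x_{i+1}$, and let $\tau_N$ invert $x_N$. Set
$z_0:=s^{1/2}/x_1$, $z_i:=x_i/x_{i+1}$ and $z_N:=x_N$, and
\[
r_0(z):=\frac{1-z^2}{(1+az)(1+cz)},\quad
r_i(z):=\frac{1-z}{1-qz},\quad
r_N(z):=\frac{1-z^2}{(1+bz)(1+dz)}.
\]
Up to additive and multiplicative constants, the operators
\[
D_i:=r_i(z_i)^{-1}(\tau_i-1),\qquad 0\le i\le N,
\]
are the generators of Noumi's representation of the affine Hecke algebra of type
$\mathrm{C}_N$, for the parameters in \eqref{Eq_Z}.

Let $\PP$ be the span of the monomials in $x$ all of whose exponents lie in
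$[-m,m]$. Let $\PP'\subset\PP$ be spanned by those monomials that have at least
one exponent different from $\pm m$. We call the parameters \emph{generic} if
$\e^\mu,q,a,b,c,d$ are algebraically independent over $\mathbb{Q}$. The same then
holds with $s$ in place of $\e^\mu$, for every $m$. We need the following fact
from the theory of nonsymmetric Koornwinder polynomials \cite{Sahi,Stokman}.
\begin{quote}
For generic parameters, the span $\mathcal{E}$ of the nonsymmetric Koornwinder
polynomials indexed by $\{m,-m\}^N$ is stable under $D_0,\dots,D_N$, contains
$Z_m$, and satisfies $\PP=\mathcal{E}\oplus\PP'$.
\end{quote}

The next lemma is the ground state construction of \cite{FV}; see also
\cite{CGGW,SV}. We include a proof in order to fix conventions.

\begin{lemma}\label{Lem_qKZ}
Let $R_i(z):=1+r_i(z)M_i$. For generic parameters there is a vector
$\Psi=\Psi_m(x)$ of Laurent polynomials such that
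\begin{equation}\label{Eq_qKZ}
\one\Psi=Z_m\qquad\text{and}\qquad \tau_i\Psi=R_i(z_i)\Psi\quad(0\le i\le N).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_\eta$ be the unique element of $\mathcal{E}$ that is congruent to
$\prod_i x_i^{m(1-2\eta_i)}$ modulo $\PP'$. Then $\one\Psi$ and $Z_m$ are
congruent elements of $\mathcal{E}$, and hence are equal.

The operators $D_i$ preserve $\PP$ and $\PP'$. Summing geometric series, and
discarding the terms that lie in $\PP'$, we find
\begin{align*}
D_0x_1^m&\equiv-x_1^m-ac\,s^mx_1^{-m}, & D_0x_1^{-m}&=-s^{-m}D_0x_1^m,\\
D_Nx_N^m&\equiv bd\,x_N^m+x_N^{-m}, & D_Nx_N^{-m}&=-D_Nx_N^m,\\
D_iz_i^{-m}&\equiv qz_i^{m}-z_i^{-m}, & D_iz_i^{m}&=-D_iz_i^{-m},
\end{align*}
where $0<i<N$ in the last line. Also $D_i(x_ix_{i+1})^{\pm m}=0$. Since
$s^m=\e^{-\mu}$, this says that the components of $D_i\Psi-M_i\Psi$ lie in $\PP'$.
They also lie in $\mathcal{E}$, so that $D_i\Psi=M_i\Psi$. This is equivalent to
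the second equation in \eqref{Eq_qKZ}.
\end{proof}

Using \eqref{Eq_qKZ} we can move $x_i$ to the last position, invert it, move it to
the first position, apply $\tau_0$, and return it to position $i$. As a result
\[
\Psi(x_1,\dots,sx_i,\dots,x_N)=S_i(x;s)\Psi(x),
\]
where $S_i$ is a product of the matrices $R_j$. For example,
\begin{multline}\label{Eq_S1}
S_1(x;s)=R_0(s^{1/2}x_1)\,R_1(x_1x_2)\cdots R_{N-1}(x_1x_N)\\
\times R_N(x_1)\,R_{N-1}(x_1/x_N)\cdots R_1(x_1/x_2).
\end{multline}
For $k\in\mathbb{Z}^N$ write $s^kx:=(s^{k_1}x_1,\dots,s^{k_N}x_N)$. For
$k\in\{0,1\}^N$, apply the $S_i$ with $k_i=1$ one after another, in increasing
order of $i$, and then multiply by $\one$. This yields a $2^N\times2^N$ matrix
$C(x;s)$ such that
\begin{equation}\label{Eq_C}
\big(Z_m(s^kx)\big)_{k\in\{0,1\}^N}=C(x;s)\Psi(x).
\end{equation}
We regard $S_i$ and $C$ as rational functions over $\mathbb{Q}$ in the independent
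variables $x_1,\dots,x_N,s^{1/2},\e^\mu,q,a,b,c,d$. In this form they do not
depend on $m$, and none of their denominators vanishes identically at $s=1$.

\begin{lemma}\label{Lem_cyclic}
The rational function $\det C(x;1)$ is nonzero.
\end{lemma}

\begin{proof}
Specialise $q=1$ and $a=b=c=d=0$. For $0<j<N$ the matrix $R_j$ then interchanges
the tensor factors $j$ and $j+1$. Hence $S_i(x;1)$ is the $2\times2$ matrix
$R_0(x_i)R_N(x_i)$ acting on the $i$th factor. Accordingly, $C(x;1)$ is the tensor
product over $i$ of the matrices with rows $(1,1)$ and $(1,1)R_0(x_i)R_N(x_i)$.
The two entries of the second row differ by $(\e^\mu-1)x_i^2(1-x_i^2)$, so that
each of these matrices is invertible.
\end{proof}

\section{Koornwinder integrals of large rank}\label{Sec_int}

\subsection{The integral equation}
Let $\CC$ be the Banach space of continuous real functions on $[0,\pi]$, and let
$\CC_+$ be the set of its nonnegative, nonzero elements. The operator $X$ has a
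smooth symmetric kernel and is compact on $\CC$. Its quadratic form is
\begin{equation}\label{Eq_Q}
Q(f):=\av{fXf}=4\sum_{r\ge1}\frac{q^r}{1-q^r}\av{f\cos r\theta}^2\ge0.
\end{equation}

\begin{lemma}\label{Lem_NLIE}
For $f\in\CC_+$ and $\mu>0$ there is exactly one pair $(W,B)\in\CC\times(0,\infty)$
such that
\begin{equation}\label{Eq_f}
W=\log\big(1+Bf\e^{-XW}\big),\qquad\av{W}=\mu.
\end{equation}
It is real analytic in $(\mu,f)$ and jointly continuous in $(\mu,f,q)$. For fixed
$f$ and small $\mu$ it is given by a convergent power series $W=Bf+O(B^2)$, and
$B\to0$ as $\mu\to0$.
\end{lemma}

\begin{proof}
The closure of $\{XW:W\in\CC_+,\ \av{W}=\mu\}$ in $\CC$ is convex and compact. For
$V$ in this set there is a unique $B>0$, continuous in $V$, such that
$\av{\log(1+Bf\e^{-V})}=\mu$. By Schauder's theorem the map
$V\mapsto X\log(1+Bf\e^{-V})$ has a fixed point, and this gives a solution.

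Given two solutions, put $U:=\log B-XW$ and $U':=\log B'-XW'$. Since
$W=\log(1+f\e^U)$, the function $(W-W')(U-U')$ is nonnegative, and it vanishes only
where $W=W'$. But $\av{W-W'}=0$, so that
\[
\av{(W-W')(U-U')}=-Q(W-W')\le0.
\]
Hence $W=W'$, and then also $B=B'$.

The linearisation of \eqref{Eq_f} in $(W,\log B)$ is the operator
\[
(h,t)\mapsto\big(h-\rho\,(t-Xh),\av{h}\big),\qquad\rho:=1-\e^{-W}\in\CC_+,
\]
on $\CC\times\mathbb{R}$. It is a compact perturbation of the identity. If $(h,t)$
is in its kernel, then $\av{\rho\,(t-Xh)^2}=\av{h(t-Xh)}=-Q(h)\le0$. Hence $h=0$,
and then $t=0$. The operator is therefore invertible, and the claimed regularity
follows from the implicit function theorem.

The same theorem gives an analytic solution $W=Bf+O(B^2)$ of the first equation in
\eqref{Eq_f} for small complex $B$. For it, $\av{W}=B\av{f}+O(B^2)$. By uniqueness,
it is the solution of \eqref{Eq_f} when $\mu>0$ is small.
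\end{proof}

Let $L(v):=\int_0^v\log(1+y)\dd y/y$, which is real analytic for $v>-1$. With $(W,B)$
as in the lemma, define
\begin{equation}\label{Eq_V}
\mathcal{V}(f):=\av{L(Bf\e^{-XW})}-\mu\log B+\tfrac12Q(W).
\end{equation}
By \eqref{Eq_f} the right-hand side is stationary in both $W$ and $B$. Hence
$\mathcal{V}$ is real analytic, with derivative
\begin{equation}\label{Eq_dV}
\mathcal{V}'(f)h=\av{hW/f}.
\end{equation}
Here $W/f$ stands for $B\e^{-XW}L'(Bf\e^{-XW})$, which is an element of $\CC$ that
depends analytically on $(\mu,f)$ and continuously on $(\mu,f,q)$.

\subsection{A determinantal gas}
We first consider the short-range part of the interaction in $\Delta_m$. Let
\begin{equation}\label{Eq_g}
g(\theta):=\frac{s\,|1-\e^{\ii\theta}|^2}{|1-s\e^{\ii\theta}|^2}
=\bigg(1+\frac{(1-s)^2}{4s\sin^2(\theta/2)}\bigg)^{-1}\in[0,1].
\end{equation}
For $f\in\CC_+$ set
\[
G_m(f):=\frac{1}{m!\,(1-s)^m}\int_{[0,\pi]^m}\prod_{j<k}g(\theta_j-\theta_k)
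\prod_{j=1}^mf(\theta_j)\frac{\dd\theta_j}{2\pi}.
\]
Let $\mathbb{P}_f$ be the probability measure proportional to the integrand, with
expectation $\mathbb{E}_f$. The empirical measure $\sigma$, of total mass $\mu$, is
defined by
\[
\av{\sigma\phi}:=\frac{\mu}{m}\sum_{j=1}^m\phi(\theta_j).
\]
The series in \eqref{Eq_Q} also defines $Q(\sigma)$ and, for $h\in\CC$, $Q(\sigma-h)$.

\begin{lemma}\label{Lem_gas}
For $f\in\CC_+$, define $B_f>0$ by $\av{\log(1+B_ff)}=\mu$. Then
\begin{equation}\label{Eq_G}
\lim_{m\to\infty}\frac{\mu}{m}\log G_m(f)=\mathcal{G}(f):=\av{L(B_ff)}-\mu\log B_f.
\end{equation}
Moreover, for $\phi\in\CC$ and $\epsilon>0$, the $\mathbb{P}_f$-probability that
$\av{\sigma\phi}$ differs from $\av{\phi\log(1+B_ff)}$ by more than $\epsilon$ decays
exponentially in $m$.
\end{lemma}

\begin{proof}
Extend $f$ by zero to the circle. Let $S$ be the operator on $L^2$ of the circle that
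multiplies $\e^{\ii k\theta}$ by $s^k$ if $k\ge0$ and by $0$ if $k<0$. Its kernel is
$1/(1-s\e^{\ii(\theta-\theta')})$. The operator $A:=f^{1/2}Sf^{1/2}$ is positive and of
trace class, with $\|A\|\le\|f\|_\infty$. By Cauchy's determinant,
\[
\prod_{j<k}g(\theta_j-\theta_k)=(1-s)^m
\det_{1\le j,k\le m}\Big(\frac{1}{1-s\e^{\ii(\theta_j-\theta_k)}}\Big).
\]
Hence $G_m(f)=e_m$, where $\det(1+BA)=\sum_{n\ge0}e_nB^n$.

We claim that for each $n\ge1$,
\begin{equation}\label{Eq_trace}
\lim_{m\to\infty}(1-s)\tr\big(S^{1/2}fS^{1/2}\big)^n=\frac1n\int_0^{2\pi}f^n\frac{\dd\theta}{2\pi}.
\end{equation}
For a trigonometric polynomial $f=\sum_rf_r\e^{\ii r\theta}$ the trace equals
\[
\sum_{r_1+\dots+r_n=0}f_{r_1}\cdots f_{r_n}\Big(\frac{1}{1-s^n}+O(1)\Big),
\]
which gives the claim. For our $f$ it follows by approximation with Fej\'er means.
Indeed, these are uniformly bounded and converge to $f$ in $L^1$, and the trace norm of
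$S^{1/2}hS^{1/2}$ is at most $\|h\|_{L^1}/(1-s)$.

The trace in \eqref{Eq_trace} is $\tr A^n$, and $1-s\sim\mu/m$. By the Weierstrass
approximation theorem it follows that
$(\mu/m)\tr A\psi(A)\to\av{\int_0^f\psi(v)\dd v}$ for every continuous function $\psi$. In
particular, for $B>0$,
\[
\frac{\mu}{m}\log\det(1+BA)\to\av{L(Bf)},\qquad
\frac{\mu}{m}\tr\frac{BA}{1+BA}\to\av{\log(1+Bf)}.
\]
Since $e_mB_f^m\le\det(1+B_fA)$, this proves the upper bound in \eqref{Eq_G}.

For the lower bound, note that $n\mapsto e_nB^n/\det(1+BA)$ is the law of a sum of
independent Bernoulli variables. Its mean is $\tr BA(1+BA)^{-1}$, and its variance is at
most this mean. By Chebyshev's inequality, some integer $n(B)$ within $O(m^{1/2})$ of the
mean has probability at least a constant times $m^{-1/2}$. Therefore
\[
\frac{\mu}{m}\log e_{n(B)}\to\av{L(Bf)}-\av{\log(1+Bf)}\log B.
\]
If $B_-<B_f<B_+$, then $n(B_-)<m<n(B_+)$ for large $m$. By Newton's inequalities the
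sequence $(e_n)$ is log-concave, so that $e_m\ge\min\{e_{n(B_-)},e_{n(B_+)}\}$. Letting
$B_\pm\to B_f$ completes the proof of \eqref{Eq_G}.

Finally, for real $t$, equation \eqref{Eq_G} gives
\[
\frac{\mu}{m}\log\mathbb{E}_f\,\e^{tm\av{\sigma\phi}/\mu}\to\mathcal{G}(f\e^{t\phi})-\mathcal{G}(f).
\]
The right-hand side has derivative $\av{\phi\log(1+B_ff)}$ at $t=0$. The last claim now
follows from Chernoff's bound with $t$ small, of either sign.
\end{proof}

\subsection{The Koornwinder gas}
The rest of the interaction is of mean-field type, and it is controlled by the positivity
of $Q$.

\begin{proposition}\label{Prop_limit}
Let $P\in\CC_+$, and let $(W,B)$ solve \eqref{Eq_f} for $f=Pw$. Then
\[
\lim_{m\to\infty}\frac{\mu}{m}\log\frac{I_m(P)}{I_m(1)}=\mathcal{V}(Pw)-\mathcal{V}(w).
\]
Under the probability measure proportional to the integrand of $I_m(P)$, the variable
$\av{\sigma\phi}$ converges in probability to $\av{W\phi}$ for every $\phi\in\CC$.
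\end{proposition}

\begin{proof}
Split off the first factor of each infinite product in the interaction. The logarithm of
what remains is
\[
-\sum_{r\ge1}\frac{1-s^r}{r}\,\frac{q^r}{1-q^r}\sum_{j<k}4\cos r\theta_j\cos r\theta_k
=-\frac{m}{2\mu}Q(\sigma)+O(1),
\]
because $(1-s^r)/r=\mu/m+O(r/m^2)$. Also $w_s/w=1+O(1/m)$. Hence, uniformly on
$[0,\pi]^m$,
\[
\Delta_m=s^{-m(m-1)}\e^{O(1)}\,\e^{-mQ(\sigma)/2\mu}\prod_jw(\theta_j)
\prod_{j<k}g(\theta_j-\theta_k)g(\theta_j+\theta_k).
\]
We now use $Q(\sigma)=Q(\sigma-W)+2\av{\sigma XW}-Q(W)$, and set
\[
h:=f\e^{-XW},\qquad
Y:=\e^{-mQ(\sigma-W)/2\mu}\prod_{j<k}g(\theta_j+\theta_k)\in[0,1].
\]
Up to a factor $\e^{O(1)}$ and a constant that does not depend on $P$, the integrand of
$I_m(P)$ then becomes the measure
\begin{equation}\label{Eq_tilt}
\e^{mQ(W)/2\mu}\,G_m(h)\,Y\dd\mathbb{P}_h.
\end{equation}
By \eqref{Eq_f} we have $B_h=B$ and $\log(1+B_hh)=W$. Consequently
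$\mathcal{G}(h)+Q(W)/2=\mathcal{V}(f)$.

We next show that
\begin{equation}\label{Eq_Y}
\mathbb{E}_hY=\e^{-o(m)}.
\end{equation}
For small $\epsilon>0$, let $\chi$ be a continuous function with values in $[0,1]$ that is
supported on $[\epsilon,\pi-\epsilon]$ and equal to $1$ on $[2\epsilon,\pi-2\epsilon]$. Since
$\chi h\le h$,
\[
G_m(h)\,\mathbb{E}_hY\ge G_m(\chi h)\,\mathbb{E}_{\chi h}Y.
\]
On the support of $\mathbb{P}_{\chi h}$ we have $\sin((\theta_j+\theta_k)/2)\ge\sin\epsilon$.
By \eqref{Eq_g}, the product over $j<k$ in $Y$ is then bounded below by a positive constant
independent of $m$. Put $W_\chi:=\log(1+B_{\chi h}\chi h)$. The series for $Q(\sigma-W)$
converges uniformly, so that by Lemma~\ref{Lem_gas} it tends to $Q(W_\chi-W)$ in
$\mathbb{P}_{\chi h}$-probability. Thus
\[
\liminf_{m\to\infty}\frac{\mu}{m}\log\mathbb{E}_hY\ge
\mathcal{G}(\chi h)-\mathcal{G}(h)-\tfrac12Q(W_\chi-W).
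\]
As $\epsilon\to0$ we have $B_{\chi h}\to B$, and the right-hand side tends to $0$ by dominated
convergence. This proves \eqref{Eq_Y}.

The first claim follows from \eqref{Eq_tilt}, \eqref{Eq_Y} and \eqref{Eq_G}, applied to $P$ and
to $1$. By \eqref{Eq_tilt} and $Y\le1$, the probability of any event is at most
$\e^{O(1)}/\mathbb{E}_hY=\e^{o(m)}$ times its $\mathbb{P}_h$-probability. The second claim
therefore follows from the exponential bound of Lemma~\ref{Lem_gas}.
\end{proof}

\section{The generating function of the current}\label{Sec_proofs}

\subsection{The limit of the exchange relations}
For $x\in(0,\infty)^N$, let $W_x$ be the solution of \eqref{Eq_f} for $f=P_xw$, and set
\[
H_i(x):=\Av{\frac{W_x}{x_i+x_i^{-1}+2\cos\theta}},\qquad
\Lambda_i(x):=\exp\big((x_i^{-1}-x_i)H_i(x)\big).
\]
The integrand of $H_i$ is the product of $W_x/f$, the weight $w$ and the other $N-1$ factors of
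$P_x$. By the remark following \eqref{Eq_dV}, $H_i$ is therefore real analytic in $(\mu,x)$ and
jointly continuous in all the parameters. This includes the points at which $x_i=1$.

\begin{proposition}\label{Prop_vector}
Let $x\in(0,\infty)^N$ be such that $x_1,\dots,x_N,\e^\mu,q,a,b,c,d$ are algebraically
independent. Then $\Psi_m(x)/Z_m(x)$ converges as $m\to\infty$. Its limit $v$ satisfies
\[
\one v=1\qquad\text{and}\qquad S_i(x;1)v=\Lambda_i(x)v\quad(1\le i\le N).
\]
\end{proposition}

\begin{proof}
Fix $k\in\mathbb{Z}^N$. By \eqref{Eq_intrep}, the ratio $Z_m(s^kx)/Z_m(x)$ is the expectation,
for the measure of Proposition~\ref{Prop_limit} with $P=P_x$, of
\[
\prod_{j=1}^m\frac{P_{s^kx}(\theta_j)}{P_x(\theta_j)}
=\exp\bigg(\sum_{i=1}^Nk_i\Av{\sigma\,\frac{x_i^{-1}-x_i}{x_i+x_i^{-1}+2\cos\theta}}+O(1/m)\bigg).
\]
No $x_i$ equals $1$, so that the functions of $\theta$ on the right are continuous and the error
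is uniform. In particular the exponent is bounded. Proposition~\ref{Prop_limit} thus gives
\begin{equation}\label{Eq_ratio}
\lim_{m\to\infty}\frac{Z_m(s^kx)}{Z_m(x)}=\Lambda^k:=\prod_{i=1}^N\Lambda_i(x)^{k_i}.
\end{equation}

By algebraic independence and Lemma~\ref{Lem_cyclic}, the matrices $S_i$ and $C$ are continuous,
and $C$ is invertible, in a neighbourhood of the point $(x;1)$. From \eqref{Eq_C} and
\eqref{Eq_ratio} we conclude that
\[
\frac{\Psi_m(x)}{Z_m(x)}\to v:=C(x;1)^{-1}\big(\Lambda^k\big)_{k\in\{0,1\}^N},
\]
and $\one v=1$ by \eqref{Eq_qKZ}. Using \eqref{Eq_C} with $x_i$ replaced by $sx_i$, we find in
the same way that
\[
\frac{\Psi_m(x_1,\dots,sx_i,\dots,x_N)}{Z_m(x)}\to\Lambda_i(x)v.
\]
The left-hand side is also $S_i(x;s)\Psi_m(x)/Z_m(x)$, which tends to $S_i(x;1)v$.
\end{proof}

\subsection{Proofs of Theorems~\ref{Thm_main} and \ref{Thm_FV}}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
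Existence and uniqueness are the case $f=F$ of Lemma~\ref{Lem_NLIE}. Since $F=P_xw$ for
$x=(1,\dots,1)$, the right-hand side of \eqref{Eq_main} is
\[
\hat{E}(\mu):=(1-q)H_1(1,\dots,1).
\]

By Proposition~\ref{Prop_vector},
\begin{equation}\label{Eq_det}
\det\big(S_1(x;1)-\Lambda_1(x)\big)=0
\end{equation}
for a dense set of values of $(x,\mu,q,a,b,c,d)$. By continuity, \eqref{Eq_det} holds for all
parameters allowed in the theorem and all $x\in(0,\infty)^N$ at which no factor of \eqref{Eq_S1}
has a pole. We may therefore take $x=(z,1,\dots,1)$ with $0<z<1$, in which case
\[
S_1(x;1)=R_0(z)R_1(z)\cdots R_{N-1}(z)R_N(z)R_{N-1}(z)\cdots R_1(z).
\]
All the $r_i$ vanish at $z=1$, and for $0<i<N$,
\[
r_0'(1)=-\frac{2\alpha}{1-q},\qquad r_i'(1)=-\frac{1}{1-q},\qquad r_N'(1)=-\frac{2\beta}{1-q}.
\]
Hence, as $z\to1$,
\[
\frac{S_1(x;1)-1}{1-z}\to\frac{2M}{1-q}\qquad\text{and}\qquad
\frac{\Lambda_1(x)-1}{1-z}\to\frac{2\hat{E}(\mu)}{1-q}.
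\]
It follows from \eqref{Eq_det} that $\hat{E}(\mu)$ is an eigenvalue of $M(\mu)$ for every $\mu>0$.

It remains to see which eigenvalue it is. By the last part of Lemma~\ref{Lem_NLIE},
$\hat{E}(\mu)\to0$ as $\mu\to0$. As $0$ is a simple eigenvalue of $M(0)$, the only eigenvalue of
$M(\mu)$ near $0$ for small $\mu$ is $E(\mu)$. Thus $\hat{E}=E$ for small $\mu>0$. Both functions
are real analytic on $(0,\infty)$, and so they agree on this entire interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_FV}]
By \eqref{Eq_intrep} and Proposition~\ref{Prop_limit}, the limit exists and is given by
\[
\Phi(x)=\mathcal{V}(P_xw)-\mathcal{V}(w),
\]
which is real analytic in $x$. From \eqref{Eq_dV} we get
$\partial\Phi/\partial x_1=(1-x_1^{-2})H_1(x)$. The second derivative at $(1,\dots,1)$ is therefore
$2H_1(1,\dots,1)$, and by Theorem~\ref{Thm_main} this equals $2E(\mu)/(1-q)$.
\end{proof}

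\section{Applications}\label{Sec_apps}

\subsection{Cumulants}
Expanding Theorem~\ref{Thm_main} at $\mu=0$ gives a proof of the series of \cite{GLMV,LM} that is
independent of the Bethe Ansatz derivation in \cite{LP}.

\begin{corollary}
Let $a,b<1$, and let $W_B=BF+O(B^2)$ be the power series solution of the first equation in
\eqref{Eq_NLIE}. For all sufficiently small complex $B$,
\[
E\big(\av{W_B}\big)=(1-q)\Av{\frac{W_B}{2+2\cos\theta}}.
\]
The resulting expression for each cumulant $E^{(n)}(0)$ is a rational function of $a,b,c,d$, and this
rational function gives the cumulant for all boundary rates.
\end{corollary}

\begin{proof}
Both sides are analytic at $B=0$, and they agree for small $B>0$. Moreover, $E(\mu)$ is a root of the
characteristic polynomial of $M(\mu)$, and this root is simple at $\mu=0$ for all admissible rates.
Implicit differentiation shows that $E^{(n)}(0)$ is a rational function of the rates, with no poles at
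admissible values.
\end{proof}

For example, let $N=1$ and $q=a=b=c=d=0$, so that $F=8(1+\cos\theta)\sin^2\theta$. Then
$\mu=2B-7B^2+\cdots$ and $E=B-3B^2+\cdots$. Hence $E=\mu/2+\mu^2/8+\cdots$, in agreement with the
eigenvalue $\e^{\mu/2}-1$ of the $2\times2$ matrix $M$.

\subsection{High currents}

\begin{proof}[Proof of Theorem~\ref{Thm_high}]
For two solutions of \eqref{Eq_obstacle}, put $U:=\kappa-X\varpi$ and $U':=\kappa'-X\varpi'$. Then
\[
\av{(\varpi-\varpi')^2}\le\av{(\varpi-\varpi')(U-U')}=-Q(\varpi-\varpi')\le0.
\]
Hence $\varpi=\varpi'$, and since this function is nonzero also $\kappa=\kappa'$.

We first assume that $a,b<1$, and take any sequence $\mu=\mu_N$ such that $\mu_N/N\to\nu$. Let $(W,B)$
solve \eqref{Eq_NLIE}, and put $\varpi_N:=W/N$, $\kappa_N:=N^{-1}\log B$ and
$\ell:=\log(2+2\cos\theta)$. Then
\begin{equation}\label{Eq_scaled}
\varpi_N=\frac1N\log\Big(1+w\,\e^{N(\kappa_N+\ell-X\varpi_N)}\Big),\qquad\av{\varpi_N}\to\nu.
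\end{equation}
The functions $X\varpi_N$ are uniformly bounded and equicontinuous. Any subsequence thus has a further
subsequence along which $X\varpi_N\to V$ uniformly and $\kappa_N\to\kappa\in[-\infty,\infty]$. As $w$ is
positive on $(0,\pi)$, we have $\varpi_N\to\varpi:=(\kappa+\ell-V)_+$ pointwise on this interval. Fatou's
lemma rules out $\kappa=\infty$, so that $\kappa_N-X\varpi_N\le K$ for some constant $K$.

By \eqref{Eq_scaled}, the functions $\varpi_N\e^{-\ell}$ are uniformly bounded on the set where
$\ell\ge-K$. On its complement they are at most $w\,\e^{N(K+\ell)-\ell}\le w\,\e^K$. Dominated convergence
now gives $\av{\varpi}=\nu$, so that $\kappa$ is finite. It also gives $V=X\varpi$ and
$\av{\varpi_N\e^{-\ell}}\to\av{\varpi\e^{-\ell}}$. This proves that \eqref{Eq_obstacle} has a solution. By its
uniqueness and Theorem~\ref{Thm_main}, it also proves that $E_N(\mu_N)/N$ has the stated limit.

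For general rates we use that the Perron--Frobenius eigenvalue is nondecreasing in each matrix entry. First
increase $\alpha$ and $\beta$ until the maximal current phase is reached, and call the resulting function
$E_N^+$. This raises the off-diagonal entries of $M$ and changes the diagonal entries by $O(1)$, uniformly in
$N$ and $\mu$.

Next, returning to the original rates, delete the off-diagonal entries that contain $\gamma$ or $\delta$, and
conjugate by the diagonal matrix with entries $\beta^{\eta_1+\dots+\eta_N}$. The entries $\alpha\e^\mu$ and
$\beta$ become $\alpha\beta\e^\mu$ and $1$. Up to $O(1)$ on the diagonal, the result is the tilted generator for
the rates $(\alpha,\beta,\gamma,\delta)=(1,1,0,0)$, evaluated at $\mu+\log\alpha\beta$. These rates lie in the
maximal current phase, and we call the corresponding function $E_N^-$. In conclusion,
\[
E_N^-(N\nu+\log\alpha\beta)-O(1)\le E_N(N\nu)\le E_N^+(N\nu)+O(1).
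\]
After division by $N$, both bounds have the required limit.
\end{proof}

\subsection{Scaling laws in the maximal current phase}
The next theorem covers the range $N^{-1/2}\lesssim\mu\ll N$. It confirms, for positive $\mu$, the predictions
of \cite{GLMV,Lazarescu,LM}. Part (i) is the open-boundary counterpart of the scaling function of Derrida and
Lebowitz \cite{DL}.

\begin{theorem}
Fix $0\le q<1$ and boundary rates with $a,b<1$. Let $\mu=\mu_N>0$ and $N\to\infty$.

\textup{(i)} Suppose that $\mu N^{1/2}\to\hat\mu\in(0,\infty)$, and define $\hat{B}>0$ by
\[
\hat\mu=\frac1\pi\int_0^\infty\log\big(1+\hat{B}y^2\e^{-y^2}\big)\dd y.
\]
Then
\[
E_N(\mu)-\frac{1-q}{4}\,\mu\sim\frac{1-q}{4\pi N^{3/2}}
\int_0^\infty y^2\log\big(1+\hat{B}y^2\e^{-y^2}\big)\dd y.
\]

\textup{(ii)} Suppose that $\mu N^{1/2}\to\infty$ and $\mu/N\to0$. Then
\[
E_N(\mu)-\frac{1-q}{4}\,\mu\sim\frac{1-q}{20}\Big(\frac{3\pi}{2N}\Big)^{2/3}\mu^{5/3}.
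\]
\end{theorem}

\begin{proof}
By Theorem~\ref{Thm_main}, the left-hand side in both parts is
\begin{equation}\label{Eq_tan}
\tfrac14(1-q)\av{W\tan^2(\theta/2)}.
\end{equation}
Write $w(\theta)=\theta^2u(\theta)$, where $u$ is continuous on $[0,\pi]$ and $u(0)>0$. By \eqref{Eq_X} we have
$XW(\theta)=XW(0)+O(\mu\theta^2)$. Hence, with $A:=4^NBu(0)\e^{-XW(0)}$,
\begin{equation}\label{Eq_local}
\e^{W}-1=A\theta^2\,\frac{u(\theta)}{u(0)}\cos^{2N}(\theta/2)\,\e^{O(\mu\theta^2)}.
\end{equation}
Since $\cos^2(\theta/2)\le\e^{-\theta^2/4}$ and $\mu=o(N)$, there is a constant $K$ such that for large $N$,
\begin{equation}\label{Eq_dom}
W\le\e^W-1\le KA\theta^2\cos^2(\theta/2)\,\e^{-N\theta^2/8}.
\end{equation}

For (i), substitute $\theta=2yN^{-1/2}$, so that $\mu N^{1/2}=\pi^{-1}\int W\dd y$. Along any subsequence on which
$4A/N$ tends to a limit $B'\in[0,\infty]$, equation \eqref{Eq_local} shows that $W\to\log(1+B'y^2\e^{-y^2})$
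pointwise. Fatou's lemma excludes $B'=\infty$. By \eqref{Eq_dom} we may then pass to the limit in the integrals
for both $\mu$ and \eqref{Eq_tan}. The first gives $B'=\hat{B}$, and the second gives the claim.

For (ii), put $\theta_0:=(12\pi\mu/N)^{1/3}\to0$ and $\Omega:=N\theta_0^2/4\to\infty$. Substitute
$\theta=\theta_0y$, and define $\kappa_N$ by $A\theta_0^2=\e^{\Omega\kappa_N}$. The condition $\av{W}=\mu$ becomes
$\int(W/\Omega)\dd y=2/3$. Along any subsequence on which $\kappa_N\to\kappa\in[-\infty,\infty]$, equation
\eqref{Eq_local} shows that $W/\Omega\to(\kappa-y^2)_+$ for $y>0$. Again $\kappa=\infty$ is excluded, so that
$\kappa_N\le K'$ for some $K'>0$. By \eqref{Eq_dom}, $W/\Omega$ is bounded for $y^2\le4K'$, whereas
\[
W\le Ky^2\cos^2(\theta/2)\,\e^{-\Omega y^2/4}\qquad\text{for }y^2\ge4K'.
\]
Dominated convergence therefore gives $\kappa=1$, and shows that \eqref{Eq_tan} is asymptotic to
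\[
\frac{1-q}{4}\cdot\frac{3\mu}{2}\cdot\frac{\theta_0^2}{4}\int_0^1y^2(1-y^2)\dd y
=\frac{1-q}{80}\,\mu\theta_0^2.\qedhere
\]
\end{proof}

\section{Open problems}\label{Sec_open}

\subsection{The low and high density phases}
If $a>1$ or $b>1$, then the Koornwinder integral in \eqref{Eq_intrep} acquires residues along geometric
progressions such as $a,as,as^2,\dots$. We expect that these form frozen regions of the gas, and that they account
for the large-$N$ formula predicted by de Gier and Essler \cite{dGE}.

\begin{problem}
Find the analogue of Theorem~\ref{Thm_main}, and prove Theorem~\ref{Thm_FV}, outside the maximal current phase.
\end{problem}

\subsection{Low currents}
For $\mu<0$ we have $s>1$, and the Koornwinder integral is no longer given by a positive measure on the torus. This
is the range relevant to the predictions of Bodineau and Derrida \cite{BD} for currents below the mean.

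\begin{problem}
Determine the negative values of $\mu$ for which the conclusion of Theorem~\ref{Thm_FV} holds.
\end{problem}

\subsection{The ground state}
The proof of Proposition~\ref{Prop_vector} needs $C(x;1)$ to be invertible, and this fails at $x=(1,\dots,1)$.

\begin{problem}
Prove that $\Psi_m/Z_m$ at $x=(1,\dots,1)$ converges to the Perron--Frobenius eigenvector of $M(\mu)$, as conjectured
in \cite{FV}.
\end{problem}

\end{document}
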